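\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}

\title{Stable Computation of Joint Eigenvalues Is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many algebraic rootfinders finish by computing the joint eigenvalues of commuting matrices that are known only up to rounding errors. We prove that no polynomial-time algorithm does this stably unless $\mathrm{P}=\mathrm{NP}$, even for two matrices. For an $n\times n$ pair within $u$ of a commuting pair, it is NP-hard to reach a backward error of $u^{1/n^{1/5}}$. Unless $\mathrm{NP}=\mathrm{RP}$, the same forward error is out of reach for pairs whose joint eigenvalues have condition number at most $7n$. Rootfinding itself does not share this obstruction: we give a global rootfinder for square systems that is backward stable in working precision.
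\end{abstract}

\section{Introduction}

A global rootfinder computes all the solutions of a polynomial system
\begin{equation}\label{eq:sys}
p_1(x)=\cdots=p_d(x)=0,\qquad x\in\C^d .
\end{equation}
Noferini and Townsend \cite{NT} showed that hidden-variable resultant methods for \eqref{eq:sys} are unstable, and Graf and Townsend \cite{GT} extended this to the other algebraic rootfinders in common use. Their proofs go one method at a time, by finding a subproblem that is far more sensitive than the root. Two questions remain. Is there a stable eigensolver with which to finish these methods? Is there a stable rootfinder at all? We show that no efficient general-purpose eigensolver is stable unless $\mathrm{P}=\mathrm{NP}$ (see Section~\ref{sec:hard}), and that a stable rootfinder nevertheless exists (see Section~\ref{sec:stable}).

\subsection{Motivation for Joint Eigensolvers}

Normal form methods and the operator determinants method produce $d$ commuting matrices whose joint eigenvalues are the roots. The ill-conditioning found in \cite{GT} appears when these matrices are taken one at a time. Taken together, they determine the roots about as well as the polynomials do.

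\begin{ex}
Let $p_i=x_i^2+\sigma x_{j_i}$, where $i\mapsto j_i$ is a permutation and $\sigma>0$ is small. The root at the origin has condition number $\sigma^{-1}$, while the corresponding eigenvalue of a M\"oller--Stetter matrix has condition number at least $\sigma^{-d}$ \cite{GT}. In the square-free monomial basis these matrices have bounded norm. By Proposition~\ref{prop:cond}, a small commuting perturbation of size $\epsilon$ moves the joint eigenvalue by only $O(\epsilon/\sigma)$.
\end{ex}

The natural repair is therefore an analogue of the QR algorithm for commuting matrices. Proposals include Jacobi-type methods for normal matrices \cite{BBM}, reordered Schur factorizations \cite{CGT}, and random linear combinations \cite{HK,HKP}. For general matrices, the closest work is that of He, Kressner, and Plestenjak \cite{HKP}, whose error bounds depend on norms of spectral projectors. These are the quantities that blow up in \cite{GT}.

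We prove that no efficient algorithm can replace them by the condition number of the joint eigenvalues. The proof assumes nothing about how the algorithm works. It may iterate, branch, use random bits, and compute in any precision. Table~\ref{tab:summary} summarizes the results.

\begin{table}[ht]
\centering
\caption{What can be computed in polynomial time from data with errors of size $u$.}
\label{tab:summary}
\begin{tabular}{lll}
\hline
Problem & Attainable backward error & Reference\\
\hline
Eigenvalues of one matrix & $u$, up to modest factors & \cite{BGKS}\\
Joint eigenvalues of two matrices & $u^{1/n^{1/5}}$ is NP-hard & Theorem~\ref{thm:back}\\
Rank-$n$ decomposition, $n\times n\times3$ tensor & $u^{1/n^{1/5}}$ is NP-hard & Corollary~\ref{cor:tensor}\\
Roots of a square system & $u$, up to modest factors & Theorem~\ref{thm:stable}\\
\hline
\end{tabular}
\end{table}

Several earlier results are related. Almost commuting matrices need not be close to commuting ones \cite{Choi}, and pencil-based algorithms for tensor decomposition are unstable \cite{BBV}. Many tensor problems are NP-hard for exact data \cite{HL}, whereas our problems are easy for exact data and become hard through rounding. Roots of unity were used in hardness proofs by Plaisted \cite{Pl}, and sets with equal power sums by Gandikota, Ghazi, and Grigorescu \cite{GGG}. We borrow both ideas in Section~\ref{sec:poly}.

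\section{Background}

We review commuting matrices, stability, and the combinatorial problem that we encode.

\subsection{Commuting Matrices}

Commuting matrices can be triangularized by one unitary similarity. The tuples of diagonal entries are the joint eigenvalues, and they can be made to appear in any order. The distance between two families is the largest spectral norm of a difference. Two lists of points are within $\epsilon$ if they can be matched so that all coordinates differ by at most $\epsilon$.

\begin{proposition}\label{prop:cond}
Let $p_i=\sum_\alpha c_{i\alpha}x^\alpha$, and let $M_1,\dots,M_d$ be commuting matrices of norm at most $R$ with $p_i(M_1,\dots,M_d)=0$. If $\lambda$ is a joint eigenvalue of a commuting family within $\epsilon$ of $(M_1,\dots,M_d)$, then
$|p_i(\lambda)|\le\epsilon\sum_\alpha|\alpha|\,|c_{i\alpha}|(R+\epsilon)^{|\alpha|-1}$.
\end{proposition}

\begin{proof}
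A unit common eigenvector $v$ of the perturbed family has $\|(M_j-\lambda_j)v\|\le\epsilon$. Telescoping gives $\|(M^\alpha-\lambda^\alpha)v\|\le|\alpha|(R+\epsilon)^{|\alpha|-1}\epsilon$. Now sum over $\alpha$.
\end{proof}

\subsection{Stability and Condition Numbers}

A \emph{joint eigensolver} receives a rational $u>0$ and $n\times n$ matrices $\hat A,\hat B$ with entries in $\mathbb{Q}(i)$ and norm at most $3$. It is promised that $(\hat A,\hat B)$ is within $u$ of a commuting pair, and it returns $n$ points of $\C^2$. It is \emph{efficient} if its running time is polynomial in the bit size of the input.

The output has \emph{backward error} $\epsilon$ if it is within $\epsilon$ of the joint eigenvalues of a commuting pair that is within $\epsilon$ of $(\hat A,\hat B)$. Backward error $u$ is always achievable given unlimited time. A stable solver should achieve $u$ times a polynomial in $n$ and $\log(1/u)$.

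A commuting pair has \emph{condition number at most $\kappa$ on the scale $\delta$} if, for every $\epsilon\le\delta$, every commuting pair within $\epsilon$ of it has joint eigenvalues within $\kappa\epsilon$ of its own.

\subsection{Exact Covers}

Given $m$ triples $a\subset\{1,\dots,3k\}$, an \emph{exact cover} is a set $I$ of $k$ disjoint triples. Deciding whether one exists is NP-complete \cite{GJ}. There is a reduction from satisfiability that preserves the number of solutions \cite{HMRS}. By the Valiant--Vazirani theorem \cite{VV}, a randomized polynomial-time algorithm that finds the cover whenever it is unique would therefore give $\mathrm{NP}=\mathrm{RP}$.

Let $d_e$ be the number of triples containing $e$. We may assume that every $d_e\ge1$, so $m\ge k$, and that $m$ exceeds a large absolute constant.

\section{Exact Covers and Regular Polygons}\label{sec:poly}

We encode each exact cover as a subset of a fixed set $V\subset\C$. One linear equation will recognize these subsets, and yet their monic polynomials will be almost identical.

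Choose primes $q\in[m^4,2m^4]$ and $q'\in(q,2q)$, and let $\omega$ and $\eta$ be primitive roots of unity of orders $q$ and $q'$. Take an indeterminate $r_a$ for each triple and $b_e$ for each element. For each $a$ and each $e\in a$, define the polygons
\[
P_a=\{r_a\omega^j:0\le j<q\},\qquad
P_{a,e}=\{b_e+(r_a\omega^e-b_e)\eta^i:0\le i<q'\}.
\]
As sets of linear forms they are disjoint, except that $P_{a,e}$ meets $P_a$ at $r_a\omega^e$. Their union $V$ has $N=mq+3m(q'-1)$ points. For an exact cover $I$, let
\[
S_I=\bigcup_{a\in I}P_a\ \cup\ \bigcup_{a\notin I}\ \bigcup_{e\in a}P_{a,e}.
\]
This union is disjoint. Its size and the sum of its points are
\[
s=kq+3(m-k)q',\qquad T=q'\sum_e(d_e-1)b_e,
\]
which do not depend on $I$. Note that $N-s=(m-k)(q-3)+3k(q'-1)\ge q$.

\begin{lemma}\label{lem:cover}
Let $\sigma:V\to\mathbb{Z}$ satisfy $\sigma\le1$, $\sum_\gamma\sigma(\gamma)=s$, and $\sum_\gamma\sigma(\gamma)\gamma=T$ as linear forms. Then $\sigma$ is the indicator function of $S_I$ for an exact cover $I$.
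\end{lemma}

\begin{proof}
Write $\sigma_{a,j}$ for the values on $P_a$, and $\sigma_{a,e,i}$ with $i\ge1$ for the remaining values on $P_{a,e}$. The numbers $1-\eta^i$, $1\le i<q'$, are linearly independent over $\mathbb{Q}$ and sum to $q'$. Comparing coefficients of $b_e$ therefore gives
\begin{equation}\label{eq:be}
\sum_{a\ni e}\sigma_{a,e,i}=d_e-1,\qquad 1\le i<q'.
\end{equation}
Comparing coefficients of $r_a$ gives $\sum_j(\sigma_{a,j}+c_{a,j})\omega^j=0$, where $c_{a,e}=\sum_{i\ge1}\sigma_{a,e,i}\eta^i$ for $e\in a$ and $c_{a,j}=0$ otherwise. The $q$th cyclotomic polynomial is irreducible over $\mathbb{Q}(\eta)$, so $\sigma_{a,j}+c_{a,j}$ does not depend on $j$. It equals the integer $z_a=\sigma_{a,0}$.

Hence $c_{a,e}$ is an integer. This forces $\sigma_{a,e,i}$ to be a constant $z_{a,e}$, with $c_{a,e}=-z_{a,e}$. Thus
\[
\sigma=\sum_a z_a\mathbf{1}_{P_a}+\sum_a\sum_{e\in a}z_{a,e}\mathbf{1}_{P_{a,e}},
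\qquad z_a\le1,\quad z_{a,e}\le1,\quad z_a+z_{a,e}\le1 .
\]
By \eqref{eq:be}, for each $e$ exactly one $z_{a,e}$ is $0$ and the others are $1$. The total mass then gives $\sum_az_a=k$, so $I=\{a:z_a=1\}$ has at least $k$ members. For $a\in I$ and $e\in a$ we have $z_{a,e}=0$, so the members of $I$ are disjoint. Hence $I$ is an exact cover, and $z_a=0$ and $z_{a,e}=1$ for $a\notin I$.
\end{proof}

We now substitute numbers. Let $\theta$ be the largest power of two not exceeding $(5N)^{-qq'}/4$, and put $\tau=\theta^{m+3k+1}$. Give the indeterminates the values $\tau\theta,\tau\theta^2,\dots,\tau\theta^{m+3k}$ in any order. The numbers $r_a$, $b_e$, $r_a\omega^e-b_e$, and all points of $V$ then have modulus at most $\tau/N$.

\begin{lemma}\label{lem:sep}
Consider a nonzero linear form whose coefficients lie in $\mathbb{Z}[\omega,\eta]$ and have all their conjugates bounded by $5N$. Its value has modulus at least $\tau^2$. In particular, the points of $V$ are at least $\tau^2$ apart.
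\end{lemma}

\begin{proof}
Let $c$ be the first nonzero coefficient, multiplying $\tau\theta^i$. The product of its conjugates is a nonzero integer, so $|c|\ge(5N)^{1-qq'}\ge20N\theta$. The later terms total at most $10N\theta\cdot\tau\theta^i$. The value is thus at least $\tau\theta^{i+1}\ge\tau^2$ in modulus.
\end{proof}

Let $\|\cdot\|_1$ be the sum of the moduli of the coefficients of a polynomial. A monic polynomial of degree at most $N$ whose roots have modulus at most $\tau/N$ is within $2\tau$ of its leading term. Define
\[
f=\prod_{\gamma\in V}(x-\gamma),\qquad h_I=\prod_{\gamma\in S_I}(x-\gamma),\qquad
\hat h=x^{kq}\prod_e(x-b_e)^{q'(d_e-1)} .
\]
The polynomial $\hat h$ has degree $s$, its roots sum to $T$, and it can be formed without knowing a cover.

\begin{lemma}\label{lem:h}
For every exact cover, $\|h_I-\hat h\|_1\le\tau^q$. Whether or not a cover exists, division with remainder gives $f=\hat g\hat h+\rho$ with $\deg\rho<s$ and $\|\rho\|_1\le\tau^q$.
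\end{lemma}

\begin{proof}
The polygons contribute the factors $x^q-r_a^q$ and $(x-b_e)^{q'}-(r_a\omega^e-b_e)^{q'}$ to $h_I$. Deleting the subtracted constants one factor at a time turns $h_I$ into $\hat h$. The total change is at most $2N(\tau/N)^q\le\tau^q$.

On the circle $|x|=\tau$ we have $|f/\hat h|\le11\tau^{N-s}$. So $f/\hat h=\hat g+\sum_{i\ge1}c_ix^{-i}$ with $|c_i|\le11\tau^{N-s+i}$. Then $\rho=\hat h\sum_ic_ix^{-i}$ has $\|\rho\|_1\le44\tau^{N-s+1}\le\tau^q$.
\end{proof}

\section{Commuting Pairs with Hidden Eigenvalues}\label{sec:pair}

We need two properties that compete with each other. Eigenvalues must be pinned to $V$, which asks for orthogonal eigenvectors. The subset $S_I$ must be invisible, which asks for nearly parallel eigenvectors. We obtain both by using many copies of $\C^V$, with norms that pass gradually from one extreme to the other.

Let $Z=\operatorname{diag}(\gamma)_{\gamma\in V}$, and let $\Phi=(\gamma^i)_{0\le i<N,\,\gamma\in V}$ be the Vandermonde matrix. Then $\|\Phi\|\le2\sqrt N$. The Lagrange formula and Lemma~\ref{lem:sep} give $\|\Phi^{-1}\|\le\tau^{-2N}$. Put $L=2N\log_2(1/\tau)+1$. Since $m$ is large, $\tau$ is smaller than any fixed negative power of $L$.

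Let $\mathcal H$ be the space of $v=(v_0,\dots,v_{L-1})$, $v_j\in\C^V$, with the Hilbert norm
\[
\|v\|^2=\sum_{j=0}^{L-1}\left(\|\Phi v_j\|_2^2+4^{-j}\|v_j\|_2^2\right).
\]
With indices taken modulo $L$, define commuting operators
\[
(Xv)_j=Zv_j,\qquad (Yv)_j=v_{j+1}.
\]
Clearly $\|Y\|\le2$. Also $\|X\|\le2$, because $\Phi Z\Phi^{-1}$ is the companion matrix of $f$. The joint eigenvalues form the grid $\mathcal G=V\times\{\zeta:\zeta^L=1\}$. The eigenvector for $(\gamma,\zeta)$ has $v_j=\zeta^je_\gamma$, where $e_\gamma$ is a coordinate vector.

\subsection{Conditioning of the Invariant Subspaces}

\begin{lemma}\label{lem:first}
If $|y|\le2+1/L$, then $\|v\|\le4L\|v_0\|_2+3L^2\|(Y-y)v\|$ for all $v\in\mathcal H$.
\end{lemma}

\begin{proof}
Let $w=(Y-y)v$, so that $v_{j+1}=yv_j+w_j$ with $\|w_j\|_2\le2^j\|w\|$ and $\|\Phi w_j\|_2\le\|w\|$. The forward recurrence gives $2^{-j}\|v_j\|_2\le2(\|v_0\|_2+L\|w\|)$. We also have $\|\Phi v_j\|_2\le\|\Phi v_0\|_2+L\|w\|$. For $|y|\le1$ this follows from the forward recurrence, and for $|y|\ge1$ from running it backward from $v_L=v_0$. Sum over $j$ and use $\|\Phi\|\le2\sqrt N\le2\sqrt L$.
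\end{proof}

\begin{proposition}\label{prop:pin}
Let $Q:\C^n\to\mathcal H$ be an isometry and let $A,B$ commute. Suppose that $\|XQ-QA\|\le\epsilon$ and $\|YQ-QB\|\le\epsilon$, where $\epsilon\le2\tau^5$. Then the $n$ joint eigenvalues of $(A,B)$ lie within $7L\epsilon$ of $n$ distinct points of $\mathcal G$.
\end{proposition}

\begin{proof}
Let $(x,y)$ be a joint eigenvalue, and let $v$ be the image under $Q$ of a unit common eigenvector. Then $\|(X-x)v\|\le\epsilon$ and $\|(Y-y)v\|\le\epsilon$, so Lemma~\ref{lem:first} gives $\|v_0\|_2\ge1/(5L)$. Since $\|(Z-x)v_0\|_2\le\epsilon$ and $Z$ is diagonal, $|x-\gamma|\le5L\epsilon$ for some $\gamma\in V$. The other points of $V$ are at least $\tau^2/2$ from $x$, so $v_0$ is within $4\tau^3$ of a multiple of $e_\gamma$. Therefore
\[
|(v_0)_\gamma|\ge\frac1{6L},\qquad |\mathbf 1^{\top}v_0|\ge\frac1{7L}.
\]
The number $\mathbf 1^\top v_j$ is the first entry of $\Phi v_j$. Hence $(\mathbf 1^\top v_j)_j\in\C^L$ has residual at most $\epsilon$ as an eigenvector of the cyclic shift with eigenvalue $y$. That shift is unitary, so $|y-\zeta|\le7L\epsilon$ for some $\zeta$ with $\zeta^L=1$.

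Suppose that two joint eigenvalues, counted with multiplicity, are near the same $(\gamma,\zeta)$. Put them first in a simultaneous Schur form. This gives $v$ as above, a unit vector $v'\perp v$, and scalars $c,c'$ with
\[
(X-\gamma)v'=cv+O(L\epsilon),\qquad (Y-\zeta)v'=c'v+O(L\epsilon).
\]
The functional $w\mapsto(w_0)_\gamma$ has norm at most $1$ and annihilates the range of $X-\gamma$. Applying it gives $c=O(L^2\epsilon)$. The functional $\psi(w)=\sum_j\zeta^{-j}\mathbf 1^\top w_j$ has norm at most $\sqrt L$ and annihilates the range of $Y-\zeta$. Since $\psi(v)=L\,\mathbf 1^\top v_0+O(L^3\epsilon)$, we have $|\psi(v)|\ge1/8$, and so $c'=O(L^2\epsilon)$.

Choose a unit vector $w$ in the span of $v$ and $v'$ with $(w_0)_\gamma=0$. Both $(X-\gamma)w$ and $(Y-\zeta)w$ are $O(L^2\epsilon)$, and the first bound gives $\|w_0\|_2=O(L^2\epsilon/\tau^2)$. Lemma~\ref{lem:first} now yields $1=O(L^4\tau^3)$, a contradiction.
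\end{proof}

\subsection{A Devastating Example for Every Efficient Eigensolver}

For $h=\hat h$ or $h=h_I$, define $\Lambda_h:\mathcal H\to\C^{N-s}$ by
\[
(\Lambda_hv)_i=\sum_{j}\sum_{\gamma\in V}\gamma^ih(\gamma)\,(v_j)_\gamma,\qquad 0\le i<N-s .
\]
Equivalently, $\Lambda_hv=R_h\Phi\sum_jv_j$, where the rows of the Toeplitz matrix $R_h$ hold the coefficients of $x^ih$. We have $\|R_h-R_{h'}\|\le\|h-h'\|_1$, and $R_{x^s}$ has orthonormal rows, so $\sigma_{\min}(R_h)\ge1/2$.

The map $v\mapsto\Phi\sum_jv_j$ has norm at most $\sqrt L$. It has a right inverse of norm at most $\sqrt2$ that uses only the last block, because $2^{-(L-1)}\|\Phi^{-1}\|\le1$. Hence $\Lambda_h$ is onto, and its pseudoinverse satisfies
\begin{equation}\label{eq:Lam}
\|\Lambda_h^+\|\le3,\qquad \|\Lambda_{h_I}-\Lambda_{\hat h}\|\le\sqrt L\,\tau^q .
\end{equation}

\begin{ex}\label{ex:dev}
Let $n=NL-(N-s)$ and $u=\tau^{q-1}$. Let $Q:\C^n\to\mathcal H$ be an isometry onto $\ker\Lambda_{\hat h}$, and let $(\hat A,\hat B)$ be a rational pair within $\tau^q$ of $(Q^*XQ,\,Q^*YQ)$.
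\end{ex}

Such a pair can be computed in time polynomial in $m$. Indeed, $N$, $L$, and $\log(1/\tau)$ are polynomial in $m$, and the Gram matrix of $\mathcal H$ has eigenvalues between $4^{-L}$ and $4N+1$. By \eqref{eq:Lam}, a Cholesky factorization and a QR factorization with polynomially many bits suffice.

For an exact cover $I$, write $\mathcal G_I=\mathcal G\setminus\bigl((V\setminus S_I)\times\{1\}\bigr)$. This set has $n$ points.

\begin{proposition}\label{prop:main}
The pair in Example~\ref{ex:dev} has the following properties.
\begin{enumerate}
\item[(a)] For every exact cover $I$, it is within $u$ of a commuting pair $(A_I,B_I)$ whose joint eigenvalues are the points of $\mathcal G_I$.
\item[(b)] Every commuting pair within $\tau^5$ of it has joint eigenvalues within $14L\tau^5$ of $\mathcal G_I$ for some exact cover $I$.
\item[(c)] If the exact cover is unique, then $(A_I,B_I)$ has condition number at most $7n$ on the scale $\tau^6$.
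\end{enumerate}
\end{proposition}

\begin{proof}
(a) The eigenvectors of $(X,Y)$ indexed by $\mathcal G_I$ lie in $\ker\Lambda_{h_I}$, and they span it by a dimension count. By \eqref{eq:Lam}, every unit vector of $\ker\Lambda_{\hat h}$ is within $3\sqrt L\tau^q$ of this invariant subspace. So there is an isometry $Q_I$ onto it with $\|Q_I-Q\|\le6\sqrt L\tau^q$. Take $A_I=Q_I^*XQ_I$ and $B_I=Q_I^*YQ_I$.

(b) Write $\Lambda=\Lambda_{\hat h}$, so that $I_{\mathcal H}-QQ^*=\Lambda^+\Lambda$. Since $\hat g\hat h=-\rho$ on $V$, Lemma~\ref{lem:h} gives
\[
\Lambda X=C\Lambda+E,\qquad \|E\|\le\sqrt L\,\tau^q,\qquad \Lambda Y=\Lambda,
\]
where $C$ is the companion matrix of $\hat g$. Thus $\|XQ-QQ^*XQ\|\le3\sqrt L\tau^q$ and $YQ=QQ^*YQ$. Also $\tr C=\sum_V\gamma-T$, and
\begin{equation}\label{eq:tr}
\tr X-\tr Q^*XQ=\tr C+\tr(E\Lambda^+),\qquad \tr Y-\tr Q^*YQ=N-s .
\end{equation}

Let $(A,B)$ be a commuting pair within $\tau^5$ of $(\hat A,\hat B)$. Proposition~\ref{prop:pin} applies with $\epsilon=2\tau^5$, so the joint eigenvalues round to $n$ distinct grid points. Let $\mathcal M$ consist of the $N-s$ grid points left over. Comparing traces through \eqref{eq:tr},
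\[
\Bigl|\sum_{(\gamma,\zeta)\in\mathcal M}\gamma-\sum_{\gamma\in V}\gamma+T\Bigr|\le\tau^4,\qquad
\Bigl|\sum_{(\gamma,\zeta)\in\mathcal M}\zeta-(N-s)\Bigr|\le\tau^4 .
\]
An $L$th root of unity other than $1$ has real part at most $1-8/L^2$. The second inequality therefore forces $\mathcal M\subset V\times\{1\}$.

Let $S$ be the set of $\gamma\in V$ with $(\gamma,1)\notin\mathcal M$. Then $|S|=s$ and $|\sum_S\gamma-T|\le\tau^4$. By Lemma~\ref{lem:sep}, $\sum_S\gamma=T$ as linear forms. By Lemma~\ref{lem:cover}, $S=S_I$ for an exact cover $I$.

(c) Let a commuting pair be within $\epsilon\le\tau^6$ of $(A_I,B_I)$. Proposition~\ref{prop:pin}, applied with $Q_I$, places its joint eigenvalues within $7L\epsilon\le7n\epsilon$ of distinct grid points. By (b) and uniqueness, these points form $\mathcal G_I$.
\end{proof}

\section{Instability of Joint Eigensolvers}\label{sec:hard}

Write $\delta=u^{1/n^{1/5}}$. For $u\le2^{-\sqrt n}$ and large $n$, this exceeds $u$ times any fixed polynomial in $n$ and $\log(1/u)$. An error of $\delta$ is then a much weaker demand than stability.

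\begin{theorem}\label{thm:back}
The following statements hold even for inputs restricted to $u\le2^{-\sqrt n}$.
\begin{enumerate}
\item[(a)] It is NP-hard to distinguish pairs within $u$ of a commuting pair with $n$ distinct joint eigenvalues from pairs at distance more than $\delta$ from every commuting pair.
\item[(b)] If an efficient joint eigensolver always has backward error at most $\delta$, then $\mathrm P=\mathrm{NP}$. If a randomized one does so with probability at least $2/3$, then $\mathrm{NP}=\mathrm{RP}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Example~\ref{ex:dev} we have $N\le7mq$ and $mq^2\le\log_2(1/\tau)=O(mq^2\log q)$. Hence $n\le NL=O(m^3q^4\log q)=O(q^{19/4}\log q)$. For large $m$ this gives $q-1\ge6n^{1/5}$, so $\delta\le\tau^6$. It also gives $u\le2^{-\sqrt n}$, since $n\le3N^2\log_2(1/\tau)$. Statement (a) now follows from parts (a) and (b) of Proposition~\ref{prop:main}.

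For (b), run the eigensolver on $(\hat A,\hat B)$, stopping it at its time bound. Select the triples $a$ for which some output is within $\tau^3$ of $(r_a,1)$, and check whether they form an exact cover. If a cover exists, the input is valid. The output is then within $15L\tau^5$ of some $\mathcal G_I$, and $(r_a,1)\in\mathcal G_I$ exactly when $a\in I$. So the check succeeds. If no cover exists, it fails.
\end{proof}

The difficulty is not caused by ill-conditioned joint eigenvalues.

\begin{theorem}\label{thm:for}
Consider inputs with $u\le2^{-\sqrt n}$ that are within $u$ of a commuting pair $(A,B)$ with distinct joint eigenvalues and condition number at most $7n$ on the scale $\delta$. Unless $\mathrm{NP}=\mathrm{RP}$, no efficient randomized eigensolver returns, with probability at least $2/3$ on every such input, a list within $\delta$ of the joint eigenvalues of $(A,B)$.
\end{theorem}

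\begin{proof}
By Proposition~\ref{prop:main}, an instance with a unique exact cover produces such an input. The cover can be read from the output as in the previous proof.
\end{proof}

On these inputs, a conditioning analysis predicts an error of $O(nu)$. No efficient algorithm can guarantee even a fraction $n^{-1/5}$ of those digits.

The same example applies to tensors. An $n\times n\times3$ tensor with slices $U\Delta_iU^{-1}$, where $\Delta_0=I$ and the diagonal pair $(\Delta_1,\Delta_2)$ has distinct joint eigenvalues, can be decomposed by one eigenvalue computation \cite{LRA}. Call such a tensor \emph{pencil-decomposable}. The instability of that algorithm was proved in \cite{BBV}, and it cannot be removed by changing the algorithm.

\begin{corollary}\label{cor:tensor}
It is NP-hard to distinguish $n\times n\times3$ tensors within $u$ of a pencil-decomposable tensor from those at distance more than $\delta$ from every tensor of rank at most $n$.
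\end{corollary}

\begin{proof}
Use the slices $(I,\hat A,\hat B)$. If a cover exists, Proposition~\ref{prop:main}(a) gives the first case. Conversely, suppose that slices $T_i=U\Delta_iW$, with square $U,W$ and diagonal $\Delta_i$, are within $\delta$ of them. Then $T_0$ is invertible, and $(T_1T_0^{-1},T_2T_0^{-1})$ is a commuting pair within $5\delta\le\tau^5$ of $(\hat A,\hat B)$. So a cover exists.
\end{proof}

These are worst-case results, and $u$ is exponentially small in a power of $n$. They do not exclude a solver that returns extra, spurious candidates, or one that only brings the pair near triangular form. Up to similarity, $(A_I,B_I)$ are the M\"oller--Stetter matrices of the three equations
\[
f(x)=0,\qquad y^L=1,\qquad h_I(x)(1+y+\cdots+y^{L-1})=0 .
\]
The results therefore also leave room for methods that use the fact that \eqref{eq:sys} is square. We now give one.

\section{A Stable Rootfinder for Square Systems}\label{sec:stable}

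A perturbed commuting pair usually has no joint eigenvalues, but a perturbed square system still has roots. This allows continuation. Existing finite-precision analyses of Newton-based methods \cite{BCPR,CKMW} need a precision and a number of steps that depend on the condition number. We remove that dependence by replacing Newton's method with a corrector of high order. The corrector is Euler's iteration, studied in one variable and in exact arithmetic by Shub and Smale \cite{SS}. Power series are used in practical path tracking in \cite{TVV}.

Notation is reset in this section and the appendices. Let $p_i$ have degree at most $n_i\ge1$ and coefficients of modulus at most $1$. Let $M=\sum_i\binom{n_i+d}{d}$ be the number of coefficients and $D=n_1\cdots n_d$. The backward error of a point,
\[
\beta(x)=\max_i\frac{|p_i(x)|}{\sum_{|\alpha|\le n_i}|x^\alpha|},
\]
is the smallest entrywise change of the coefficients that makes $x$ a root. It extends continuously to $\mathbb P^d$.

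We use the standard floating-point model with unit roundoff $u$, without overflow or underflow. Gaussian samples and complex $k$th roots are delivered with relative error $O(u)$. Put $\ell=\lceil\log_2(M/u)\rceil$ and $K=C_0M\ell$, where $C_0$ is a large absolute integer. Constants in $O(\cdot)$ do not depend on $C_0$.

\begin{theorem}\label{thm:stable}
Suppose that $\epsilon=K^{13}Du\le1$. The algorithm below performs $O(K^{13}D^2)$ operations, all in working precision. For every input, with probability at least $0.99$, it returns points $\hat x_1,\dots,\hat x_D$ with the following property. Some system $\tilde p$ within $\epsilon$ of $p$ has $D$ distinct roots $x_1,\dots,x_D$, and each $\hat x_j$ is joined to $x_j$ by a path on which $\beta<\epsilon$. Moreover, every root of $p$ in $\mathbb P^d$, isolated or not, is joined to some $\hat x_j$ by such a path.
\end{theorem}

\begin{corollary}
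Let $x^*$ be a simple root with Jacobian $J$ and $\kappa=\|J^{-1}\|_2$. Suppose that $\|p(x)-J(x-x^*)\|_2\le H\|x-x^*\|_2^2$ and $\|p(x)\|_2\le W\beta(x)$ whenever $\|x-x^*\|_2\le1$. If $4\kappa^2HW\epsilon\le1$ and $2\kappa W\epsilon\le1$, then on the event in Theorem~\ref{thm:stable} some $\hat x_j$ is within $2\kappa W\epsilon$ of $x^*$.
\end{corollary}

\begin{proof}
On the sphere of radius $R=2\kappa W\epsilon$ about $x^*$, we have $\|p\|_2\ge R/\kappa-HR^2\ge W\epsilon$. So the path from $x^*$ cannot cross it.
\end{proof}

The error is thus proportional to $\kappa$, where the eigenproblems in \cite{GT} give $\kappa^d$. Each computed root has its own backward perturbation, and the bound contains one factor of the number of roots. The constants are far too large for practical use.

\subsection{The Algorithm}

Set $w_{i\alpha}(t)=t+t^2$ if $x^\alpha\in\{1,x_i^{n_i}\}$, and $w_{i\alpha}(t)=t$ otherwise. Draw independent standard complex Gaussians $\gamma_{i\alpha}$, and define
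\[
f_{t,i}=p_i+\sum_\alpha w_{i\alpha}(t)\gamma_{i\alpha}x^\alpha,\qquad
W_i(t,x)=\sum_\alpha w_{i\alpha}(t)|x^\alpha|,\qquad
\beta_t(x)=\max_i\frac{|f_{t,i}(x)|}{W_i(t,x)} .
\]
For a system $g$, write $\|g\|_t=\max|g_{i\alpha}|/w_{i\alpha}(t)$. Put $r=1/(K^5D)$, $\mu=r/K^3$, and $t_{\min}=K^{12}Du$.

Start from the $D$ roots of the binomials that multiply $t^2$ in $f_t$. Decrease $t$ from $2^K$ to $t_{\min}$ in relative steps between $\mu/(2K)$ and $\mu/K$, except that the last step may be shorter. At each $t$, apply the following corrector once to each current point $\hat x$.

With $\circ$ the entrywise product, let
\[
F_i(\xi)=\frac{f_{t,i}(\hat x\circ(1+\xi))}{W_i(t,\hat x)},\qquad y=F(0),\qquad J=F'(0).
\]
For $j=1,\dots,\ell$, let $g_j$ be the coefficient of $s^j$ in $F(\sum_{i<j}\xi_is^i)$, and solve
\[
J\xi_j=-g_j-2\delta_{j1}y
\]
by Householder QR. In exact arithmetic, $\xi(s)=\sum_j\xi_js^j$ satisfies $F(\xi(s))=(1-2s)y+O(s^{\ell+1})$. Return $\hat x\circ(1+\xi(1/2))$.

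A correction costs $O(K^3)$ operations and each path has $O(K^{10}D)$ steps, which gives the stated cost.

\subsection{Stability of the Algorithm}

Homogenize with a variable $x_0$. Let $\Sigma$ be the zero set of the resultant of $g_1,\dots,g_d$ and $x_0\cdots x_d\det(\partial g_i/\partial x_j)_{i,j\ge1}$. This resultant is nonzero for $g_i=x_i^{n_i}-x_0^{n_i}$. By the standard degree formula \cite[Chapt.~3]{CLO}, its degree in the coefficients of $g$ is at most $dD(\sum_in_i+2)\le2MD$. Outside $\Sigma$, a system has $D$ simple roots with no zero homogeneous coordinate, and these roots form a holomorphic covering.

\begin{lemma}\label{lem:event}
With probability at least $0.99$, all $2^{-\ell}\le|\gamma_{i\alpha}|\le\ell$, and $f_t+g\notin\Sigma$ whenever $t_{\min}\le t\le2^K$ and $\|g\|_t<r$.
\end{lemma}

\begin{proof}
The bounds on $\gamma$ fail with probability at most $2u$. Fix $t$ and apply Lemma~\ref{lem:tube} to $\gamma$. The ball $\|g\|_t<2r$ about $f_t$ meets $\Sigma$ with probability at most $32M^3Dr^2$. Take a union bound over $O(K^2/r)$ values of $t$ with relative spacing $r/K$. The total is $O(M^3/K^3)$. Between these values, $f_t$ moves by $O(\ell r/K)$ and the norm changes by a factor $1+O(r/K)$.
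\end{proof}

Work on this event. The set of pairs $(t,g)$ in Lemma~\ref{lem:event} is contractible, so the roots of $f_t+g$ form $D$ continuous branches $\phi_j(t,g)$, holomorphic in $g$.

Suppose that $\beta_t(x)<r$. The admissible $g$ with $(f_t+g)(x)=0$ form a nonempty convex set. Hence $x=\phi_j(t,g)$ for an index $j$ independent of $g$, which we call the \emph{label} of $x$. For $\zeta\in\C^d$, let $g_x[\zeta]$ have coefficients $-\zeta_iw_{i\alpha}(t)\overline{x^\alpha}/|x^\alpha|$. Then $\|g_x[\zeta]\|_t=\|\zeta\|_\infty$, and $x$ is a root of $f_t+g_x[y]$ for $y_i=f_{t,i}(x)/W_i(t,x)$. This perturbation varies continuously, so the label is constant along any path $(t,x)$ on which $\beta_t(x)<r$.

Put $G=2\ell/t_{\min}$. Then $\|f_t\|_t\le G$ and $Gu=2\ell\mu/K^4$.

\begin{lemma}\label{lem:log}
If $\|g\|_t\le r/4$, then $\|\log\phi_j(t,g)-\log\phi_j(t,0)\|_\infty\le8K\|g\|_t/r$.
\end{lemma}

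\begin{proof}
Let $\|g\|_t<r/2$. Scale a root of $f_t+g$ so that its largest homogeneous coordinate has modulus $1$, and suppose another has modulus $\lambda$. Setting that coordinate to zero leaves residuals of at most $2\lambda MG\max w$. Absorbing them into the pure power of the largest coordinate produces a system in $\Sigma$. Hence $2\lambda MG(1+t)\ge r/2$, which gives $\lambda\ge2^{-K-\ell}\ge e^{-K}$.

So each coordinate of $\log\phi_j$ has real part bounded by $K$ in modulus on this ball. A holomorphic function on the unit disc with that property has nonconstant Taylor coefficients bounded by $2K$. Apply this on complex lines through $g=0$ and sum the series.
\end{proof}

The next lemma is the main step. It assumes nothing about how $J$ varies near $\hat x$.

\begin{lemma}\label{lem:corr}
If $\beta_t(\hat x)\le\mu$, then the corrector, run in floating point, returns a point with the same label and with $\beta_t\le\mu/2$.
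\end{lemma}

\begin{proof}
See Appendix~\ref{app:corr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The coordinates of the starting points have moduli between $2^{-2\ell}$ and $2^{2\ell}$. At $t=2^K$ we have $W_i\ge t^2$, so the terms of lower order in $t$ contribute at most $2M\ell\,2^{2\ell M-K}\le u$ to $\beta_t$. Rounding adds $O(M\ell u)$, and so $\beta_t\le\mu$.

By Lemma~\ref{lem:log}, two such points with the same label have coordinate ratios $1+O(K^{-2})$. Two different starting points differ in some coordinate by a nontrivial root of unity of order at most $M$, up to rounding. Their labels are therefore distinct.

A correction gives $\beta_t\le\mu/2$. The next decrease of $t$ adds $O(\ell\mu/K)$, so $\beta_t\le\mu$ throughout it. Labels are preserved, and we end with $\hat x_j=\phi_j(t_{\min},g_j)$, where $\|g_j\|_{t_{\min}}\le\mu$. Take $\tilde p=f_{t_{\min}}$ and the paths $\phi_j(t_{\min},cg_j)$ for $0\le c\le1$. All the systems involved are within $3\ell t_{\min}<\epsilon$ of $p$.

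Finally, let $x^*$ be a root of $p$. Pairs consisting of a system and a root form a vector bundle over $\mathbb P^d$, and those with the system outside $\Sigma$ are dense in it. Choose such a pair close to $(p,x^*)$. Join its system to $\tilde p$ inside the open $\epsilon$-ball about $p$ while avoiding $\Sigma$, and lift the path. It ends at some $x_j$.
\end{proof}

\appendix

\section{Distance from a Gaussian Point to a Hypersurface}

Estimates of this kind are known \cite{Ren,BCL}. The short proof below uses random directions, in the manner of Sibony and Wong \cite{SW}. It relies on P\'olya's inequality \cite[Chapt.~5]{Ran}: if $P$ is monic of degree $k$, then $\{|P|\le R^k\}$ has area at most $\pi R^2$.

\begin{lemma}\label{lem:tube}
Let $\Delta\ne0$ be a polynomial on $\C^M$ of degree at most $\nu$, and let $\gamma$ be a standard complex Gaussian vector. The Euclidean distance from $\gamma$ to $\{\Delta=0\}$ is less than $r$ with probability at most $4\nu Mr^2$.
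\end{lemma}

\begin{proof}
Let $\zeta$ be an independent copy of $\gamma$ and put $R=\sqrt2\,r$. Let $\mathcal A$ be the event that $\Delta(\gamma+s\zeta)=0$ for some $|s|<R$. Condition on $\zeta$ and on the part of $\gamma$ orthogonal to $\zeta$. The remaining coordinate has density at most $1/\pi$, and it must fall in one of at most $\nu$ discs of radius $R\|\zeta\|_2$. Hence $\Pr(\mathcal A)\le2\nu Mr^2$.

Fix $\gamma$ with $\Delta(\gamma)\neq0$ and $\Pr(\mathcal A\mid\gamma)\le1/2$. Expand $\log(\Delta(\gamma+h)/\Delta(\gamma))=\sum_{k\ge1}\Delta_k(h)$ in homogeneous polynomials. Factoring $\Delta$ on the line shows that $|\Delta_k(\zeta)|\le\nu R^{-k}$ outside $\mathcal A$.

Let $e$ be a unit vector. By Fubini's theorem, there is $\zeta'\perp e$ such that $|\Delta_k(ce+\zeta')|\le\nu R^{-k}$ on a set of $c$ of area at least $\pi/2$. The coefficient of $c^k$ is $\Delta_k(e)$, so P\'olya's inequality gives $|\Delta_k(e)|\le\nu r^{-k}$. The series thus converges for $\|h\|_2<r$, and $\Delta$ has no zero in that ball. Markov's inequality applied to $\Pr(\mathcal A\mid\gamma)$ completes the proof.
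\end{proof}

\section{Rounding Errors in the Corrector}\label{app:corr}

We prove Lemma~\ref{lem:corr}. Vector and matrix norms are $\infty$-norms, and $\|y\|\le\mu$.

\emph{An inverse for $F$.} For $\|\zeta\|\le8\mu$, let $\hat x\circ(1+\xi[\zeta])$ be the root of $f_t+g_{\hat x}[\zeta]$ on the branch of $\hat x$. Then $\xi[y]=0$, and $\xi[\zeta]=O(K^{-2})$ by Lemma~\ref{lem:log}. Also $F_i(\xi[\zeta])=\zeta_iB_i$, where $B_i$ is a convex combination of the numbers $(1+\xi[\zeta])^\alpha$.

So $\zeta\mapsto F(\xi[\zeta])$ differs from the identity by $O(\mu/K)$. By Cauchy's estimate, its derivative differs from the identity by $O(1/K)$ for $\|\zeta\|\le6\mu$. The contraction principle now gives a holomorphic map $\Xi$ on $\|z\|\le4\mu$ with
\[
F(\Xi(z))=z,\qquad \Xi(y)=0,\qquad \Xi=O(K^{-2}).
\]
In particular, $J^{-1}=\Xi'(y)$ has norm $O(K^{-2}/\mu)$.

\emph{The error at one order.} Write $F_i=\sum_\alpha b_{i\alpha}(1+\xi)^\alpha$, where $\sum_\alpha|b_{i\alpha}|\le G$. Suppose that the computed $\xi_1,\dots,\xi_{j-1}$ have norm at most $1/K$. Put $\bar\xi=\sum_{i<j}\xi_is^i$, and let $g_j$ be the exact coefficient of $s^j$ in $F(\bar\xi)$.

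This coefficient is a sum of products whose moduli total at most $G(1+\ell/K)^M\le2G$. Each product passes through $O(M\ell)$ roundings. So $g_j$ and $y$ are computed with error $O(M\ell Gu)$. Likewise $\|J\|\le MG$, and $J$ is computed with error $O(M^2Gu)$. Householder QR solves a linear system with backward error $O(d^3u)\|J\|$ in this norm \cite[Sect.~19.3]{Hig}. Hence the computed $\xi_j$ satisfies
\begin{equation}\label{eq:err}
(J+E_j)\xi_j=-g_j-2\delta_{j1}y+e_j,\qquad \|E_j\|\le\mu,\qquad \|e_j\|\le\mu/K .
\end{equation}
Since $\|J^{-1}E_j\|\le1/2$, the solver does not break down. If $\|\xi_j\|\le1/K$, the error committed in the coefficient of $s^j$ is at most $2\mu/K$. Over all orders these errors total at most $\mu/8$.

\emph{The coefficients stay small.} Let $z(s)$ be the Taylor polynomial of $F(\bar\xi(s))$ of degree $j-1$. By \eqref{eq:err} at the earlier orders, $z(0)=y$ and $\|z(s)\|\le4\mu$ for $|s|\le1$. So $\xi^*(s)=\Xi(z(s))$ is holomorphic and $O(K^{-2})$ on the unit disc. We have $\xi^*(0)=\bar\xi(0)=0$ and
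\[
F(\xi^*(s))-F(\bar\xi(s))=-g_js^j+O(s^{j+1}).
\]
Therefore the $j$th Taylor coefficient of $\xi^*$ is $-J^{-1}g_j$, and Cauchy's estimate gives $J^{-1}g_j=O(K^{-2})$. Multiplying \eqref{eq:err} by $J^{-1}$ yields $\|\xi_j\|=O(K^{-2})\le1/K$. By induction, this holds for all $j\le\ell$.

\emph{The residual.} The moduli of all coefficients of $F_i(\xi(s))$ sum to at most $2G$. For $0\le s\le1/2$, it follows that
\[
\|F(\xi(s))-(1-2s)y\|\le\mu/8+2G\,2^{-\ell}\le\mu/6 .
\]
Along this path each $W_i$ stays above $0.9$ times its initial value. Thus $\beta_t\le2\mu$ on the path and $\beta_t\le\mu/5$ at its end. Rounding the endpoint changes its coordinates by a relative amount $O(\ell u)$. This changes $\beta_t$ by $O(M\ell Gu)\le\mu/4$ along the connecting segment. The label is therefore preserved, and the returned point has $\beta_t\le\mu/2$. \qed

\end{document}
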